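\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Piecewise Temperleyan dimers and traces of random walk operators}
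\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of a theorem of Berestycki and Liu: in a piecewise
Temperleyan domain, the centred dimer height function converges to a multiple
of the Dirichlet Gaussian free field. The proof covers the square lattice as
well as weighted, possibly non-reversible, superposition graphs. We write the
cumulants of the height as traces of products of operators built from a single
Markov chain. These operators converge to Cauchy transforms, up to a
conjugation which contains all the dependence on the non-Temperleyan corners
and does not affect the trace. No scaling limit of spanning trees, SLE or
imaginary geometry is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A dimer configuration on a finite graph is a set of edges covering every vertex
exactly once. Given edge weights, the dimer model selects a configuration with
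probability proportional to the product of its weights. When the graph is
planar and bipartite, a configuration is encoded by its \textbf{height
function}, which lives on the faces. One would like to describe the
fluctuations of this function as the mesh size $\delta$ tends to zero.

Kenyon \cite{Ken00,Ken01} proved that in Temperleyan domains of the square
lattice they are given by the Gaussian free field (GFF). Russkikh \cite{Rus}
extended this to \textbf{piecewise Temperleyan} domains, whose boundary changes
type at $2n$ corners. Both proofs rest on asymptotics for the gradient of a
discrete Green function. Such asymptotics are not available if we only know
that the random walk on the graph resembles Brownian motion. Berestycki,
Laslier and Ray \cite{BLR} nevertheless treated Temperleyan domains in this
generality, and Berestycki and Liu then obtained the following result
\cite[Theorem 1.1]{BL}. As in that paper, a dimer carries a height change of
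$2\pi$, and the covariance of the GFF is the Green function
$G_\Omega(x,y)=-\log|x-y|+O(1)$.

\begin{theorem}\label{T:main}
Let $\Omega$ be a domain bounded by a simple $C^1$ curve. Consider a sequence
of $2n$-piecewise Temperleyan domains converging to $\Omega$, either on the
square lattice or on superposition graphs satisfying the assumptions of
Section~\ref{SS:ass}. Let $h_\delta$ be the height function, let $h$ be a GFF
in $\Omega$ with Dirichlet boundary conditions, and set $\chi=1/\sqrt2$. Then
the fields can be coupled so that, for all $f\in C_c^\infty(\Omega)$ and
$k\ge1$,
\[
\E\Big[\big|(h_\delta-\E[h_\delta],f)-\tfrac1\chi(h,f)\big|^k\Big]\to0 .
\]
\end{theorem}

The proof in \cite{BL} goes through the spanning tree of Temperley's bijection.
It establishes tightness of the branches under a degenerate conditioning,
identifies their limits as SLE-type curves, recognises these as flow lines in
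imaginary geometry, and then adapts the winding estimates of \cite{BLR}. In
this paper we prove Theorem~\ref{T:main} without these steps. Our tools are
Kasteleyn's theorem, optional stopping and Cauchy's formula. We do not recover
the other results of \cite{BL}, which describe the limit of the tree. In
particular our coupling comes from Skorokhod's theorem, and not from imaginary
geometry.

\paragraph{Outline of the proof.}
The boundary conditions can be absorbed into one Markov chain $X$, which slides
along the wired arcs and re-enters the domain at the concave corners
(Section~\ref{S:prelim}). The cumulants of the height are then traces of
products of operators $T$, where $TH$ is the expected sum of the values of $H$
at the signed crossings of a cut by $X$ (Section~\ref{S:trace}). These
operators act on harmonic functions rather than on their gradients, so uniform
convergence of harmonic functions is enough to pass to the limit
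(Section~\ref{S:limit}). Finally, we integrate against test functions. A
double-dimer argument bounds all cumulants by the variance, so that only the
covariance has to be estimated near the diagonal (Section~\ref{S:field}).

\paragraph{Relation to earlier work.}
Computing moments along disjoint cuts, and the identity which makes the higher
cumulants vanish, are due to Kenyon \cite{Ken00,Ken01}. The cancellation of the
square-root factors produced by the corners is due to Russkikh \cite{Rus}; here
it appears as invariance of the trace under conjugation. The closest work in
spirit is that of Dub\'edat and Gheissari \cite{DG}. They combine twisted
Laplacians with Poisson operators to find the law of the periods of the height
on a torus, assuming only an invariance principle. Determinants twisted around
interior faces were studied by Dub\'edat \cite{Dub} on isoradial graphs, and
our twisted transition matrix resembles the random walk model of the Burau
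representation \cite{LTW}. The planarity arguments of Section~\ref{SS:harm} are
standard (see \cite{YY,BLR}), and Lemma~\ref{L:corner} uses a simple case of
total positivity \cite{Fom}. Lemma~\ref{L:dd} combines the usual description of
double-dimer loops \cite{Ken14} with the coefficient inequality for typically
real functions \cite{Rog}. Bounding cumulants by means of a zero-free region is
an idea found for instance in \cite{MS}.

\section{Preliminaries}\label{S:prelim}

\subsection{Piecewise Temperleyan domains and their Markov chain}

Fix $n\ge2$ and points $x_1,\dots,x_{2n}$ in counterclockwise order on
$\partial\Omega$. The arcs $c_i=(x_{2i}x_{2i+1})$, where $x_{2n+1}=x_1$, are
called \textbf{wired}, and the other arcs are called \textbf{free}. For each
$i<n$ we fix an endpoint $z_i$ of $c_i$.

Let $G_\delta$ be a finite simple planar graph, with weights $w(x,y)\ge0$ on
its oriented edges. Its outer boundary $\partial G_\delta$ is a cycle divided
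into $2n$ arcs in the same way, and we use the same names for the discrete arcs
and marked points. Convergence to $\Omega$ means that each arc converges
uniformly up to reparametrisation. Let $z_i^+$ be the neighbour of $z_i$ along
the free arc.

The black vertices of the superposition graph are the vertices and the inner
faces of $G_\delta$, and its white vertices are the edges of $G_\delta$. An
edge $xy$ is joined to $x$ with weight $w(x,y)$, to $y$ with weight $w(y,x)$,
and to the adjacent inner faces with weight one. The dimer graph is obtained by
deleting the vertices and edges of the wired arcs, as well as the edges
$z_iz_i^+$. The square lattice domains of \cite[Section 2.1]{BL} are of this
form, with unit weights and with $G_\delta$ formed by one of the two black
sublattices.\footnote{There $\partial G_\delta$ may touch itself. It is then
understood as a curve of prime ends, which affects none of the arguments.}

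We now define the chain $X$. From a vertex $x$ which is not wired, it jumps to
$y$ with probability $p(x,y)$ proportional to $w(x,y)$. On $c_i$ with $i<n$, it
moves deterministically along the arc to $z_i$, and from there to $z_i^+$. On
$c_n$ it moves deterministically to the \textbf{root} $o=x_1$, where it stops.
Functions on the vertices will always vanish at $o$, and $P$ denotes the
transition matrix on the other vertices.

Consider the whole superposition graph, with $w$ replaced by $p$ and with only
$o$ deleted. Each wired vertex has just one edge of nonzero weight, so its
dimer is forced. Removing the forced dimers leaves the dimer graph above, with
the weights at each black vertex multiplied by a constant. The two models are
therefore the same, and we work with the larger graph. Its bounded faces are
quadrilaterals, one for each \textbf{corner} $q=(v,\phi)$, where $\phi$ is an
inner face of $G_\delta$ and $v\ne o$ is a vertex of $\phi$. We write
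$\hh=h_\delta/2\pi$ for the height function, which is constant on each of these
faces and zero on the outer face. We assume of course that a configuration of
positive weight exists. By Temperley's bijection \cite{KPW}, or by
\eqref{E:det} below, this means that $X$ reaches $o$ almost surely.

\subsection{Assumptions on the graphs}\label{SS:ass}

Walks are viewed as continuous curves running along the edges. We assume the
following.
\begin{enumerate}
\item \textbf{(Bounded density)} Every square of side $\delta$ contains at most
$C$ vertices.

\item \textbf{(Uniform crossing)} Consider the rectangle $[0,3]\times[0,1]$ and
the discs of radius $1/4$ centred at $(1/2,1/2)$ and $(5/2,1/2)$. In every
horizontal or vertical copy of this figure inside $\Omega$, of size at least
$C\delta$, the walk started in either disc reaches the other before leaving the
rectangle with probability at least $c>0$.

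\item \textbf{(Invariance principle)} The walk started at a fixed interior
point and stopped on the wired arcs converges in law, as a curve up to
reparametrisation, to Brownian motion reflected normally on the free arcs and
stopped on the wired arcs.

\item \textbf{(Boundary)} One of the following holds.
\begin{enumerate}
\item $G_\delta$ is the part enclosed by $\partial G_\delta$ of a weighted
graph covering the plane, whose walk satisfies the crossing estimate in all
rectangles.
\item The weights are symmetric, and the discrete and continuous extremal
lengths of quadrilaterals in $\Omega$ are uniformly comparable.
\end{enumerate}
\end{enumerate}
These are the assumptions of \cite[Section 2.2]{BL}, less a few that we do not
need. The crossing estimate is stated there for rectangles placed anywhere in
the plane. This is 4(a), which is also the framework of \cite{BLR}. If one
reads it only for rectangles inside $\Omega$, then the boundary is governed by
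the assumption of \cite{BL} on extremal lengths, a notion defined for symmetric
weights. This is 4(b). Either reading is enough for us.

On the square lattice, 1, 2 and 4(a) are classical. Assumption 3 is used only
in Lemma~\ref{L:compact}, where we give a separate argument for that lattice.

\subsection{Harmonic functions}\label{SS:harm}

Throughout, $\delta$ is small and constants do not depend on it. ``In the
bulk'' means in a fixed compact subset of $\Omega$. By concatenating
rectangles, we see that in the bulk the walk follows a prescribed curve of
length $O(r)$, to within $\eps r$, with probability at least $c(\eps)$,
whenever $\eps r\ge C\delta$. We say that the walk can be \textbf{steered}.
Steering it around annuli gives three familiar facts in the bulk. Edges and
faces have diameter $O(\delta)$. Vertices at distance $O(\delta)$ are joined by
$O(1)$ edges. For $r\ge C\delta$, the walk started in $B(x,r)$ encircles this
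disc before leaving $B(x,R)$ with probability at least $1-C(r/R)^c$ (the
Beurling estimate).

A function $u$ is \textbf{harmonic} in a set $N\not\ni o$ if $Pu=u$ at all
vertices of $N$. It is then locally constant along the wired arcs, and
$u(z_i)=u(z_i^+)$ if $z_i\in N$. By the maximum principle, each vertex $x\in N$
is joined to the complement of $N$ by a path on which $u\ge u(x)$, and by
another on which $u\le u(x)$. We call these \textbf{level paths}. A walk which
encircles $x$ inside $N$ must hit them. Optional stopping thus gives Harnack's
inequality in the bulk, at all scales larger than $C\delta$. Together with the
Beurling estimate, it also shows that bounded harmonic functions are
equicontinuous in the bulk as $\delta\to0$.

We now extend these two facts to the boundary. Let $Y$ be the walk with the
original weights and no killing, on the whole-plane graph in case 4(a) and on
$G_\delta$ in case 4(b). It agrees with $X$ until it hits $\partial G_\delta$.

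\begin{lemma}\label{L:access}
Let $p\in\partial\Omega$ and $r>0$. There are a closed disc
$K\subset\Omega\cap B(p,r)$ and $c>0$ such that each of the following happens
before $Y$ leaves $B(p,r)$, with probability at least $c$. Started from any
vertex of $K$, $Y$ hits $\partial G_\delta$. Started from some vertex of
$\partial G_\delta$, $Y$ hits $K$.
\end{lemma}

\begin{proof}
In case 4(a) we simply steer $Y$. In case 4(b), take $\rho\ll r$, a disc
$K\subset B(p,4\rho)$ of radius $\rho$ at distance about $\rho$ from
$\partial\Omega$, and let $I=\partial G_\delta\cap B(p,4\rho)$. Let $J$ be the
complement of $B(p,r)$. By 4(b), the effective conductance between $I$ and $K$
is at least $c$, while that between $I\cup K$ and $J$ is at most
$C/\log(r/\rho)$. The probability of hitting $I$ before $J$, as a function of
the starting point, therefore has energy at most $C/\log(r/\rho)$. If it were
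at most $1/2$ on all of $K$, its energy would be at least $c/4$. So for small
$\rho$ it exceeds $1/2$ somewhere on $K$, and Harnack's inequality gives the
first claim. Exchanging $I$ and $K$ gives the second.
\end{proof}

\begin{lemma}\label{L:harnack}
Let $N$ be open with $N\cap\Omega$ connected, let $N'\subset N$ be compact, and
let $a\in N\cap\Omega$. Every $u\ge0$ which is harmonic in $N$ satisfies
$\max_{N'}u\le Cu(a)$.
\end{lemma}

\begin{proof}
In view of the bulk inequality, it suffices to bound $u(x)$ for
$x\in B(p,r/2)$, where $p\in\partial\Omega$, $r$ is small, and $a$ is the
midpoint of the arc $\partial B(p,r)\cap\Omega$. By steering and
Lemma~\ref{L:access}, the walk from $a$ has probability at least $c$ of
following this arc to the left until it hits $\partial G_\delta$, and likewise
to the right. Any such left path and any such right path together separate $x$
from the complement of $N$. Hence a level path from $x$ on which $u\ge u(x)$
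meets all the left paths or all the right paths. Thus $u(a)\ge cu(x)$.
\end{proof}

The small crosscuts built in this proof also show that all faces of $G_\delta$
have diameter $o(1)$. Below, the Neumann condition means that the function
extends harmonically by even reflection once $\Omega$ is mapped conformally to
the upper half-plane $\HH$.

\begin{lemma}\label{L:compact}
Let $N$ be an open set containing no marked point, and let $u_\delta$ be
uniformly bounded and harmonic in $N$. Then a subsequence converges uniformly
on compact subsets of $N$, boundary vertices included. The limit is harmonic in
$N\cap\Omega$, is locally constant on the wired arcs, and satisfies the Neumann
condition on the free arcs.
\end{lemma}

\begin{proof}
We pass to a subsequence which converges to some $u$ locally uniformly in
$N\cap\Omega$ and on the wired arcs. Let $B$ be a small disc in $N$, centred at
$p\in\overline\Omega$, and let $x\in B\cap\Omega$. Apply optional stopping to
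$u_\delta$ between the time at which the walk of Assumption 3 hits a tiny disc
around $x$, and the next time at which it leaves $B$ or hits a wired arc. Let
$\delta\to0$ and then shrink the tiny disc. We find that $u(x)$ is the expected
value of $u$ at the point where reflected Brownian motion from $x$ leaves $B$
or hits a wired arc. This gives harmonicity and the boundary conditions.

On the square lattice we argue directly. It is classical that $u$ is harmonic
and that the discrete gradients converge in the bulk. The condition on the
wired arcs follows from the Beurling estimate. If $p$ lies on a free arc, then
$\sum_e du_\delta(e)\,d\psi(e)=0$ for all $\psi$ supported in $B$. Taking
$\psi$ to be $u_\delta$ times the square of a cutoff function shows that the
energy of $u_\delta$ is locally bounded. For smooth $\psi$, the edges within
$\eps$ of $\partial\Omega$ thus contribute $O(\sqrt\eps)$ to the sum. Hence
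$\int_\Omega\nabla u\cdot\nabla\psi=0$, which is the weak form of the Neumann
condition.

It remains to prove uniformity near $p\in\partial\Omega$. Stop the walk when it
leaves $B$ or hits a wired arc. Let $v_\delta(x)$ be the probability that it
stops at a non-wired vertex within $\eps$ of $\partial\Omega$. Any limit of
$v_\delta$ satisfies the boundary conditions just proved. It vanishes on the
wired arcs and, by the Beurling estimate, at the points of $\partial B$ which
are farther than $\eps$ from $\partial\Omega$. Its value at a fixed interior
point therefore tends to zero with $\eps$. By Lemma~\ref{L:harnack}, $v_\delta$
is then uniformly small on $\frac12B$. By optional stopping, the values of
$u_\delta$ on $\frac12B$ are within $o(1)$ of the range of $u$ on $B$. Since
$B$ is arbitrarily small, this completes the proof.
\end{proof}

\section{Cumulants as traces}\label{S:trace}

In this section we express the cumulants of $\hh$ in terms of $X$, and prove
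two lemmas about the resulting operators.

\subsection{A determinantal formula}

A \textbf{cut} from a corner $(v,\phi)$ is a simple dual path $\gamma$ from
$\phi$ to the outer face. We call $v$ its \textbf{tip}. Set $\sigma(x,y)=1$ if
the oriented edge $xy$ crosses $\gamma$ from right to left, $-1$ if it crosses
from left to right, and $0$ otherwise. The sum of $\sigma$ along a path is its
\textbf{crossing number}. For a closed path, this is the winding number around
$\phi$. We write $W_t$ for the crossing number of $X[0,t]$. For a function $H$
we define
\begin{equation}\label{E:T}
S_t=\sum_{s<t}\sigma(X_s,X_{s+1})\big(H(X_{s+1})-H(v)\big),
\qquad TH(x)=\E_x[S_\infty].
\end{equation}
Thus $TH(X_t)+S_t$ is a martingale, and $TH$ is harmonic away from the cut.

\begin{proposition}\label{P:trace}
Let $k\ge2$ and let $q_j=(v_j,\phi_j)$, $1\le j\le k$, be corners whose cuts
have no inner face in common. The joint cumulant of
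$\hh(q_1),\dots,\hh(q_k)$ equals
\[
-\frac1k\sum_{\pi\in\mathfrak S_k}\Tr\big(T_{\pi(1)}\cdots T_{\pi(k)}\big).
\]
\end{proposition}

\begin{proof}
For $\theta\in\R^k$ let $\rho(x,y)=\exp\sum_j\theta_j\sigma_j(x,y)$, and extend
$\rho$ multiplicatively to paths. Consider the functions $\omega$ on oriented
edges such that $\omega(y,x)=-\rho(y,x)\omega(x,y)$. They have one coordinate
for each white vertex. We define a matrix $K_\theta$, with one row for each
black vertex, by
\[
K_\theta\omega(x)=\sum_yp(x,y)\omega(x,y),\qquad
K_\theta\omega(\phi)=\sum_{i=0}^{m-1}\rho(y_0\cdots y_i)\,\omega(y_i,y_{i+1}).
\]
Here $y_0,\dots,y_m=y_0$ is the counterclockwise boundary of $\phi$, with
$y_0=v_j$ if $\phi=\phi_j$.

Look at a corner $(y_i,\phi)$ in the coordinates $\omega(y_i,y_{i-1})$ and
$\omega(y_i,y_{i+1})$. The row of $y_i$ has the two transition probabilities as
its entries. The row of $\phi$ is a positive multiple of $(-1,1)$, except at
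$q_j$, where it is $(-e^{\theta_j},1)$. So there is an odd number of minus
signs around every quadrilateral. Kasteleyn's theorem (see \cite{Ken09}) says
that in this situation all dimer configurations contribute to $\det K_\theta$
with the same sign. Moreover, $\theta$ changes the alternating product of the
weights only around the faces $q_j$, by the factors $e^{\theta_j}$. By the
definition of the height function, whose overall sign is immaterial, we get
\[
\det K_\theta\doteq\E\Big[\exp\sum_j\theta_j\hh(q_j)\Big],
\]
where $\doteq$ denotes equality up to a factor $\pm\exp(\text{affine function
of }\theta)$.

For a function $U$, define
\[
d_\theta U(x,y)=\rho(x,y)\big(U(y)-U(v_j)\big)-\big(U(x)-U(v_j)\big)
\]
if $xy$ crosses the $j$th cut, and $d_\theta U(x,y)=U(y)-U(x)$ otherwise. Then
$K_\theta d_\theta U$ vanishes on every face. Indeed, on a face of the $j$th
cut the sum telescopes to $(\rho(\partial\phi)-1)(U(y_0)-U(v_j))$, and one of
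these two factors is zero. On vertices we write $K_\theta d_\theta=P_\theta-I$,
so that $P_0=P$.

Extend the union of the cuts to a spanning tree of the dual graph, and let
$\mathcal T$ be the complementary spanning tree of $G_\delta$. On $\mathcal T$,
$d_\theta$ is the usual gradient. Hence the vectors $d_\theta\one_x$ for
$x\ne o$, together with the coordinate vectors of the edges outside
$\mathcal T$, form a basis of determinant $\pm1$. In this basis $K_\theta$ is
block triangular. One diagonal block is $P_\theta-I$. The other is indexed by
the inner faces and the edges of the dual tree, so it is triangular, with
diagonal entries $\doteq1$. Therefore
\begin{equation}\label{E:det}
\E\Big[\exp\sum_j\theta_j\hh(q_j)\Big]\doteq\det(I-P_\theta).
\end{equation}
Finally, $(I-P)^{-1}(P_\theta-P)$ is a sum of $k$ terms. The $j$th term depends
only on $\theta_j$ and equals $\theta_jT_j+O(\theta_j^2)$. We conclude by
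taking the coefficient of $\theta_1\cdots\theta_k$ in $\log\det=\Tr\log$.
\end{proof}

\subsection{Two lemmas on the operators}

The first lemma reduces a trace to the action of the operator on bounded
harmonic functions. Let $N,N',a$ be as in Lemma~\ref{L:harnack}, or a rescaled
copy of such sets in the bulk of size at least $C\delta$. Let $\tau$ be the
exit time of $N$, let $\xi$ be a random vertex with the law of $X_\tau$ under
$\PP_a$, and set
\[
M(x)=\frac{\PP_x(X_\tau=y)}{\PP_a(X_\tau=y)}\bigg|_{y=\xi}.
\]
This random function is harmonic in $N$. By Harnack's inequality, $0\le M\le C$
on $N'$, and for every $g$,
\begin{equation}\label{E:martin}
\E_x[g(X_\tau)]=\E[g(\xi)M(x)],\qquad x\in N'.
\end{equation}

\begin{lemma}\label{L:martin}
Let $R$ be a linear operator such that $RH$ is harmonic in $N$ for every $H$,
and $RH=0$ whenever $H$ is constant on $N'$. Then $\Tr R=\E[RM(\xi)-RM(a)]$.
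\end{lemma}

\begin{proof}
Let $\Pi g(x)=\E_x[g(X_\tau)]$. Then $\Pi R=R$, so $\Tr R=\Tr(R\Pi)$. By
\eqref{E:martin}, $R\Pi g=\E[g(\xi)RM]$, and the trace of this operator is
$\E[RM(\xi)]$. Since $\E[M]=1$ on $N'$, we also have $\E[RM(a)]=0$.
\end{proof}

We turn to the size of $S_t$. If $H$ is harmonic at the vertices visited before
a stopping time $\tau$, summation by parts gives
\begin{equation}\label{E:parts}
\E_x[S_\tau]=\E_x\big[W_\tau\,(H(X_\tau)-H(v))\big].
\end{equation}
All our cuts will approximate simple curves, and will follow a straight line to
within $O(\delta)$ near the tip. They have the following property.
\begin{itemize}
\item[(W)] A path has crossing number in $\{-1,0,1\}$ if it stays in a small
disc whose distance to the tip is at least its radius and at least $C\delta$.
\end{itemize}
Indeed, the cut can be prolonged backwards, avoiding the disc, into a dual path
which splits $G_\delta$ in two.

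Near the tip there is no such bound, because our assumptions allow the walk to
be trapped at small scales and to wind many times. The next lemma shows that
the factor $H-H(v)$ compensates for this.

\begin{lemma}\label{L:tip}
Let $r\ge C\delta$. Suppose that $B(v,3r)$ is in the bulk, and that in this
disc the cut is straight to within $O(\delta)$, $H$ is harmonic and
$|H-H(v)|\le1$. If $\tau$ is the exit time of $B(v,r)$, then
$|\E_x[S_\tau]|\le C$ for all $x\in B(v,r)$.
\end{lemma}

\begin{proof}
The idea is to move the cut onto the zero line of $H-H(v)$. We may assume that
$H(v)=0$. Call an edge $yy'$ \emph{nodal} if $H(y)H(y')\le0$. By the maximum
principle, no cycle of non-nodal edges in $B(v,2r)$ surrounds $\phi$. By planar
duality, there is a simple dual path from $\phi$ to $\partial B(v,r+C\delta)$
which crosses only nodal edges. Continue it radially to obtain a second cut
from $\phi$, with crossing function $\sigma'$. Then
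$\sigma(y,y')-\sigma'(y,y')=m(y')-m(y)$ for some function $m$. Both cuts are
straight just outside $B(v,r+C\delta)$, so we can normalise $m$ to be $O(1)$
there. As $X_\tau$ is $O(1)$ edges away from that region, $m(X_\tau)=O(1)$.
Summation by parts gives
\[
\E_x[S_\tau]=\E_x\sum_{t<\tau}\sigma'(X_t,X_{t+1})H(X_{t+1})
+\E_x[m(X_\tau)H(X_\tau)]-m(x)H(x).
\]

The second term is $O(1)$. For the first, note that the quantity
\[
|H(y')|-|H(y)|-\sgn(H(y))\big(H(y')-H(y)\big)
\]
is always nonnegative, and is at least $|H(y')|$ if $yy'$ is nodal. Summing
along the walk, as in Tanaka's formula, bounds the absolute value of the first
term by $\E_x|H(X_\tau)|\le1$.

For the third term, let $E$ be the event that the walk uses no nodal edge up to
time $\tau$. Optional stopping gives $|H(x)|\le\PP_x(E)$. On $E$ we have
$m(x)=m(X_\tau)-W_\tau$. Hence
\[
|m(x)H(x)|\le C+\E_x\big[|W_\tau|\one_E\big].
\]
We split the walk into stretches. From a vertex at distance $s\ge C\delta$ from
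$v$, run it until it has moved by $s/4$. From a closer vertex, run it until it
leaves $B(v,C\delta)$. On $E$ the trajectory contains no cycle around $\phi$,
so every stretch has a bounded crossing number. For the first kind this is (W).
For the second kind, the loop-erasure has the same crossing number and has
$O(1)$ edges. By steering, the walk always has probability at least $c$ of
closing a cycle around $\phi$ within the next $C$ stretches. So on $E$ the
number of stretches has an exponential tail, and
$\E_x[|W_\tau|\one_E]\le C$.
\end{proof}

We will apply this as follows. Given a small $r\ge C\delta$, split the walk
into \textbf{moves}. A move which starts within $r/2$ of the tip ends on
leaving $B(v,r)$. Any other move ends at distance $r/10$ from its starting
point. Suppose that $H$ is harmonic and $|H-H(v)|\le1$ within distance $3r$ of
the cut. Then by Lemma~\ref{L:tip}, \eqref{E:parts} and (W),
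\begin{equation}\label{E:move}
\text{the conditional mean of the increment of $S$ during each move is }O(1).
\end{equation}

\section{Convergence of the cumulants at distinct points}\label{S:limit}

The goal of this section is the following theorem.

\begin{theorem}\label{T:points}
Suppose that the corners $q_1,\dots,q_k$ converge to distinct points
$v_1,\dots,v_k$ of $\Omega$. Then the joint cumulant of the heights $\hh(q_j)$
converges to $G_\Omega(v_1,v_2)/(2\pi^2)$ if $k=2$, and to $0$ if $k\ge3$.
\end{theorem}

\subsection{Behaviour at the concave corners}

We first determine what remains in the limit of the relation
$u(z_i)=u(z_i^+)$.

\begin{lemma}\label{L:corner}
Let $u_\delta$ be uniformly bounded, harmonic near $z_i$ and zero on $c_i$.
Suppose that it converges to $u$ away from $z_i$, as in Lemma~\ref{L:compact}.
Then there is no neighbourhood of $z_i$ in which $u>0$ on
$\overline\Omega\setminus\overline{c_i}$.
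\end{lemma}

\begin{proof}
Suppose there is one. For a small $R$, let $A$ be the arc of
$\partial B(z_i,R)$ which crosses the domain. Let $A'$ be its half next to the
free arc and $A''$ its half next to $c_i$. Stop the walk when it hits $A$ or
$c_i$, and let $\alpha(x)$ and $\beta(x)$ be the probabilities that it stops on
$A'$ and on $A''$. Since $u_\delta\ge c$ along $A'$ and $u_\delta\ge-o(1)$
along $A''$,
\[
0=u_\delta(z_i^+)\ge c\,\alpha(z_i^+)-o(1)\beta(z_i^+).
\]
We have $\alpha(z_i^+)+\beta(z_i^+)>0$, because $X$ reaches the root. To get a
contradiction, it therefore suffices to show that $g=\alpha-\eps\beta$
satisfies $g(z_i^+)\ge0$ for some fixed $\eps>0$.

Extend $g$ by zero outside $G_\delta$. Apply Lemma~\ref{L:access} in
$B=B(p,R/10)$, where $p\in c_i$ is at distance $R/2$ from $z_i$. It provides a
disc $K$ and a wired vertex $b$. Let $\tau$ be the time at which $Y$ hits $K$
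or leaves $B$. By steering, $\alpha\ge c$ on $K$. As $\beta\le1$, for small
$\eps$ we get
\[
\E_b[g(Y_\tau)]>0=g(b).
\]
So $g$ is not superharmonic for $Y$ in $B$. But it is harmonic there except at
the wired vertices, where it vanishes. Hence some wired vertex $b'\in B$ has a
neighbour $y$ with $g(y)>0$.

A level path on which $g>0$ joins $y$ to $A'$. Together with the edge $b'y$, it
separates $z_i^+$ from $A''$. If $g(z_i^+)$ were negative, a level path on
which $g<0$ would join $z_i^+$ to $A''$. This is impossible by planarity.
\end{proof}

\subsection{Identification of the limit}

Join the points $v_j$ to $c_n$ by disjoint simple curves $\gamma_j$, straight
near $v_j$, and use cuts converging to these curves. Choose thin open
neighbourhoods $N_j$ of the $\gamma_j$ with disjoint closures, such that
$N_j\cap\Omega$ is a Jordan domain and $\overline{N_j}\cap\partial\Omega$ is an
arc inside $c_n$. In the continuum we identify $\Omega$ with $\HH$ by a
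conformal map which sends a point of $c_n\setminus\bigcup_j\overline{N_j}$ to
infinity. We may assume that the $\gamma_j$ are piecewise smooth in $\HH$ and
meet $\R$ orthogonally. Let $\hat\gamma_j$ be the contour which follows
$\gamma_j$ from $v_j$ to $\R$ and then its mirror image to $\bar v_j$. For a
real harmonic function $H$ we define
\begin{equation}\label{E:F}
F_H=\frac{\ii\,\partial_zH}{\Psi},\qquad\text{where}\qquad
\Psi(z)=\prod_{j=1}^{2n}(z-x_j)^{-1/2}\prod_{i=1}^{n-1}(z-z_i).
\end{equation}
We take the branch of $\Psi$ which is real on the wired arcs and imaginary on
the free arcs. Wherever $H$ satisfies the boundary conditions of
Lemma~\ref{L:compact}, $F_H$ is real on $\R$, and we extend it by Schwarz
reflection.

The next proposition says that in these coordinates $T_j$ becomes a Cauchy
transform, which does not depend on the marked points. We drop the index $j$.

\begin{proposition}\label{P:cauchy}
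Let $H_\delta$ be harmonic in a fixed neighbourhood of $\gamma$, and suppose
that it converges uniformly there to $H$. Then $TH_\delta$ is uniformly
bounded. It converges, locally uniformly up to the boundary away from $\gamma$
and the marked points, to a function $U$ such that
\begin{equation}\label{E:cauchy}
F_U(z)=\frac1{2\pi\ii}\int_{\hat\gamma}\frac{F_H(\zeta)}{z-\zeta}\,d\zeta .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_\delta=TH_\delta$. The maximum of $|U_\delta|$ is attained next to the
cut. From there, the walk has probability at least $c$ of reaching $o$ within a
bounded number of moves of a fixed small size $r$. Indeed, we can steer it
close to $c_n$. It then hits $c_n$ nearby with probability close to one, by
Lemma~\ref{L:compact}, and slides to $o$. By \eqref{E:move} and optional
stopping,
\[
\max|U_\delta|\le C+(1-c)\max|U_\delta|,
\]
so $U_\delta$ is uniformly bounded.

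Let $U$ be a subsequential limit given by Lemma~\ref{L:compact}. Near a point
of $\gamma\setminus\{v\}$, \eqref{E:T} shows that $U_\delta$ becomes harmonic
if we add $H_\delta-H_\delta(v)$ to it on the left of the cut. The same then
holds for $U$. So $F_U$ is holomorphic off $\hat\gamma$ and the marked points,
and its value on the left of $\hat\gamma$ minus its value on the right is
$-F_H$. The right-hand side of \eqref{E:cauchy} has the same jump. We examine
the remaining singularities.

Near $v$, write $H-H(v)=\Re\mathcal H$ with $\mathcal H$ holomorphic and
$\mathcal H(v)=0$. The function $U-\frac1{2\pi}\Im[\mathcal H\log(z-v)]$ has no
jump and is bounded, so it is harmonic at $v$. Hence $F_U$ grows at most
logarithmically at $v$ and $\bar v$.

Near a marked point, use polar coordinates $(s,\vartheta)$ with the angle
measured from the wired arc. Since $U$ is bounded, reflection in the two arcs
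gives
\[
U=\text{const}+\sum_{m\ge1\text{ odd}}b_ms^{m/2}\sin(m\vartheta/2).
\]
Thus $\partial_zU=O(s^{-1/2})$. At $z_i$ we have $b_1=0$. Otherwise
$U-\text{const}$ would have the strict sign of $b_1$ near $z_i$ off the wired
arc, contradicting Lemma~\ref{L:corner}. So $\partial_zU=O(s^{1/2})$ at $z_i$.
In both cases $F_U$ is bounded.

At infinity, $\partial_zU=O(|z|^{-2})$ and $|\Psi|\sim|z|^{-1}$, so $F_U\to0$.
The difference of the two sides of \eqref{E:cauchy} is therefore an entire
function tending to zero, and it vanishes. Since $U=0$ on $c_n$ near $x_1$, the
limit $U$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:points}]
We apply Lemma~\ref{L:martin} to $R=T_1\cdots T_k$ in $N=N_k$, with $N'$ a
smaller closed neighbourhood of $\gamma_k$. By Lemmas~\ref{L:harnack} and
\ref{L:compact}, the pairs $(\xi,M)$ are tight, for the topology of locally
uniform convergence of $M$ in $N$. By Skorokhod's theorem, we may assume along
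a subsequence that they converge almost surely. We denote the limit by
$(\xi,M)$ again. Applying Proposition~\ref{P:cauchy} $k$ times, we see that
$RM$ converges boundedly, and uniformly near $\overline N$, to a function $U$
with
\[
F_U(z)=\int_{\hat\gamma_k}J(z,\zeta)F_M(\zeta)\,d\zeta,
\]
where
\[
J(z,\zeta_k)=\frac1{(2\pi\ii)^k}\int_{\hat\gamma_1}\!\!\cdots\!
\int_{\hat\gamma_{k-1}}
\frac{d\zeta_1\cdots d\zeta_{k-1}}
{(z-\zeta_1)(\zeta_1-\zeta_2)\cdots(\zeta_{k-1}-\zeta_k)} .
\]

Let $H$ be harmonic near $\overline N\cap\overline\Omega$ and constant on
$c_n$. We can write $H(y)-H(a)=\ell_y(F_H)$, where $\ell_y$ is the
complex-linear functional
\[
\ell_y(F)=-\ii\int_a^y\Psi F\,dz+\ii\int_{\bar a}^{\bar y}\Psi F\,dz
\]
and $\Psi$ is extended by reflection in $c_n$. By Lemma~\ref{L:compact} and the
Beurling estimate, any limit of $\E_x[H(X_\tau)]$ is harmonic in $N\cap\Omega$
with the same boundary values as $H$, so it equals $H$. Hence \eqref{E:martin}
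becomes $H(x)-H(a)=\E[\ell_\xi(F_H)M(x)]$. Differentiating, we obtain
\begin{equation}\label{E:repro}
F(\zeta)=\E[\ell_\xi(F)F_M(\zeta)],\qquad\zeta\in\hat\gamma_k,
\end{equation}
for $F=F_H$. Any function which is holomorphic near the closure of
$N\cap\Omega$ and its mirror image has the form $F_{H_1}+\ii F_{H_2}$. So
\eqref{E:repro} holds for all such functions, and in particular for
$J(\cdot,\zeta)$. By Fubini's theorem,
\[
\Tr R\to\E[\ell_\xi(F_U)]=\int_{\hat\gamma_k}J(\zeta,\zeta)\,d\zeta
=\frac1{(2\pi\ii)^k}\int_{\hat\gamma_1}\!\!\cdots\!\int_{\hat\gamma_k}
\prod_{j=1}^k\frac{d\zeta_j}{\zeta_j-\zeta_{j+1}},
\]
where $\zeta_{k+1}=\zeta_1$. This does not depend on the subsequence.

For $k=2$, Proposition~\ref{P:trace} shows that the covariance tends to
\[
-\frac1{4\pi^2}\int_{\hat\gamma_1}\int_{\hat\gamma_2}
\frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}
=\frac1{2\pi^2}\log\left|\frac{v_1-\bar v_2}{v_1-v_2}\right|
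=\frac{G_\Omega(v_1,v_2)}{2\pi^2}.
\]
For $k\ge3$, the sum of the integrands over all cyclic orders is zero. To see
this, fix a cyclic order of $\zeta_1,\dots,\zeta_{k-1}$. Inserting $\zeta_k$
between consecutive points $\zeta$ and $\zeta'$ multiplies the product by
$(\zeta-\zeta_k)^{-1}-(\zeta'-\zeta_k)^{-1}$, and these factors sum to zero
around the cycle.
\end{proof}

\section{Convergence of the height field}\label{S:field}

In this section we control the contribution of nearby points and prove
Theorem~\ref{T:main}. We write $\sC(x,y)=\Cov(\hh(x),\hh(y))$.

\subsection{Double dimers}

Let $\hh'$ be the height function of an independent configuration. The two
configurations together form doubled edges and disjoint loops $\ell$. Swapping
them along a loop does not change the total weight. Hence
\[
\hh-\hh'=\sum_\ell\varepsilon_\ell\one_{\{\text{inside }\ell\}},
\]
where, given the union of the two configurations, the $\varepsilon_\ell$ are
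independent fair signs. This union also determines $\hh+\hh'$. In particular
\begin{equation}\label{E:loops}
\sC(x,y)=\tfrac12\,\E\big[\#\{\text{loops surrounding both $x$ and $y$}\}\big]
\ge0 .
\end{equation}
The following lemma holds for every planar bipartite dimer model.

\begin{lemma}\label{L:dd}
For $Z=(\hh,f)$ and $k\ge1$, we have
$\|Z-\E Z\|_{L^k}\le C_k\big(\sqrt{\Var Z}+\int|f|\big)$.
\end{lemma}

\begin{proof}
We may assume that $\int|f|=1$. Let $Z'=(\hh',f)$, and let $f_\ell\in[-1,1]$ be
the integral of $f$ inside $\ell$. Then
\[
\big|\E[e^{(s+\ii t)Z}]\big|^2=\E\big[e^{s(Z+Z')}e^{\ii t(Z-Z')}\big]
=\E\Big[e^{s(Z+Z')}\prod_\ell\cos(tf_\ell)\Big].
\]
This is positive for $|t|<\pi/2$ and nonincreasing in $t\in[0,\pi/2)$. So
$\Phi(z)=\log\E[e^{zZ}]$ is analytic near the closed unit disc, and
$\Im\Phi'=-\partial_t\Re\Phi\ge0$ on its upper half. The cumulants $\kappa_m$
of $Z$ satisfy
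\[
\frac{\kappa_{m+1}}{m!}=\frac2\pi\int_0^\pi\Im\Phi'(e^{\ii\vartheta})
\sin(m\vartheta)\,d\vartheta,\qquad m\ge1 .
\]
Since $|\sin m\vartheta|\le m\sin\vartheta$, we get
$|\kappa_{m+1}|\le m\,m!\,\kappa_2$. The lemma follows by expressing the even
central moments in terms of the cumulants.
\end{proof}

\subsection{The covariance near the diagonal}

\begin{proposition}\label{P:diag}
For every $\eps>0$, we have $\sC(x,y)\le C(|x-y|\vee\delta)^{-\eps}$ in the
bulk.
\end{proposition}

We will deduce this from an estimate at a single scale. Fix $L\ge2$. Let $x,y$
be corners in the bulk at distance $s$, where $C\delta\le s\le r_0$ and $r_0$
is small. Draw cuts from $x$ and $y$ along the line through these two points,
each pointing away from the other point. Let $x'$ and $y'$ be corners of faces
on these cuts, at distance $Ls+O(\delta)$ from $x$ and from $y$. As their cuts
we take the remaining parts of the cuts from $x$ and $y$. Constants may now
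depend on $L$.

\begin{lemma}\label{L:four}
We have $\big|\Cov\big(\hh(x)-\hh(x'),\hh(y)-\hh(y')\big)\big|\le C$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:trace}, the covariance is $-\Tr(T''T')$, where
$T'=T_x-T_{x'}$ and $T''=T_y-T_{y'}$. Let $N$ and $N'$ be the neighbourhoods of
the segment $[x,x']$ of widths $s/4$ and $s/8$, and let $D=B(x,2(L+2)s)$. Write
$S_t$ for the difference of the two sums \eqref{E:T} which define $T'H$. Beyond
$x'$ the two cuts coincide, so there the increments of $S$ are those of $bW$,
where $b=H(x')-H(x)$. In particular $T'H=0$ if $H$ is constant on $N'$. We
claim that
\begin{equation}\label{E:osc}
\osc_DT'H\le C\quad\text{whenever $H$ is harmonic in $N'$ and }\osc_{N'}H\le1 .
\end{equation}
The same then holds for $T''$, with $[y,y']$ in place of $[x,x']$. Applying
both bounds gives $\osc_DT''T'M\le C$, and Lemma~\ref{L:martin} concludes the
proof.

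We now prove \eqref{E:osc}. Let $U=T'H$. The difficulty is that we have no
control on the winding of the walk far from $D$. We will stop the walk before
this winding matters.

\medskip\noindent\emph{Step 1: a level which is always crossed.}
Consider a path with only its two endpoints in $D$, and which contains no cycle
around $D$. Its crossing number is that of its loop-erasure. This is a simple
arc outside a disc with both ends on the disc, so the crossing number is
$O(1)$.

Call \emph{barrier} a path $\eta$ which has only its first vertex in $D$, and
which ends as soon as it reaches $o$ or contains a cycle around $D$. For
$t\ge1$, let $U_\eta(t)$ be $U(\eta_t)$ plus $b$ times the crossing number of
$\eta[0,t]$. By planarity, any two barriers $\eta,\eta'$ meet outside $D$.
Follow $\eta$ until it first meets $\eta'$ outside $D$, and then follow $\eta'$
backwards from its first visit to that vertex. This is a path of the kind just
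considered. So the values of $U_\eta$ and $U_{\eta'}$ at the meeting point
differ by $O(1)$, and $\min U_\eta\le\max U_{\eta'}+C$. Set
\[
u_0=\sup_\eta\min U_\eta .
\]
Then along every barrier, $U_\eta$ takes a value at most $u_0$ and a value at
least $u_0-C$.

\medskip\noindent\emph{Step 2: optional stopping.}
Start the walk at a vertex where $U$ attains its maximum $u_*$ over $D$. Let
$\tau$ be the exit time of $2D$, let $\rho$ be the first return to $D$ after
$\tau$, and let $g(t)$ be the last visit to $D$ up to time $t$. Let $\zeta$ be
the first time $t$ such that
\[
X_t\notin D\qquad\text{and}\qquad U(X_t)+b(W_t-W_{g(t)})\le u_0 .
\]
By Step 1, $\zeta$ has occurred by the time the walk has traced a barrier.
Hence $\zeta\wedge\rho<\infty$. By steering the walk around $D$ inside $2D$, we
also see that $\PP(\zeta<\rho)\ge c$.

Set $g=g(\zeta\wedge\tau)$. On $\{\zeta<\rho\}$ we have
$U(X_\zeta)+S_\zeta\le u_0+S_g$. On $\{\rho<\zeta\}$ the path $X[g,\rho]$
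contains no cycle around $D$, so $U(X_\rho)+S_\rho\le u_*+C+S_g$. Since
$U(X_t)+S_t$ is a martingale,
\[
(u_*-u_0)\,\PP(\zeta<\rho)\le C+\E[S_g].
\]
To bound $\E[S_g]$, split the walk into moves with $r=s/40$, treating both $x$
and $x'$ as tips. By steering, the number of moves before $\tau$ has bounded
expectation. A move which starts within $r$ of $[x,x']$ stays in $D$, so it is
not interrupted by $\zeta$, and \eqref{E:move} applies to it. During any part
of any other move, $S$ changes by at most $1$, by (W). This bounds both
$|\E[S_{\zeta\wedge\tau}]|$ and $\E|S_{\zeta\wedge\tau}-S_g|$.

Therefore $u_*\le u_0+C$. The symmetric argument gives $\min_DU\ge u_0-C$,
which proves \eqref{E:osc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:diag}]
Choose $L$ with $L^\eps\ge2$. Since $\sC(x',y')\ge0$, Lemma~\ref{L:four} gives
\[
\sC(x,y)\le\sC(x',y)+\sC(x,y')+C .
\]
Both pairs on the right are at distance at least $Ls$. We iterate this
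inequality until the distances exceed $r_0$, which takes at most
$1+\log_L(1/s)$ generations. The points move by $O(Lr_0)$ in total, so they
stay in the bulk if $r_0$ is small. The final terms are bounded, by
Theorem~\ref{T:points}. Hence $\sC(x,y)\le C\,2^{\log_L(1/s)}\le Cs^{-\eps}$.

If $s<C\delta$, we move $y$ to distance $C\delta$ from $x$. Only $O(1)$ loops
can separate the two positions of $y$, so by \eqref{E:loops} this changes
$\sC(x,y)$ by $O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Fix $f\in C_c^\infty(\Omega)$ and $k\ge2$. Tile the plane by squares $Q$ of a
small side $r$, and set $Z_Q=(h_\delta-\E[h_\delta],f\one_Q)$. By
Proposition~\ref{P:diag} with $\eps=1/k$ and Lemma~\ref{L:dd},
\[
\|Z_Q\|_{L^k}\le Cr^{2-1/(2k)} .
\]
The $k$th cumulant of $(h_\delta-\E[h_\delta],f)$ is the sum of the joint
cumulants of $Z_{Q_1},\dots,Z_{Q_k}$ over all $k$-tuples of squares meeting the
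support of $f$. There are $O(r^{2-2k})$ tuples in which two squares coincide or
touch. By H\"older's inequality, they contribute $O(r^{3/2})$ in total,
uniformly in $\delta$. On the other tuples, the convergence in
Theorem~\ref{T:points} is uniform, since it holds along every convergent
sequence of corners. Let $\delta\to0$ and then $r\to0$. The cumulants of order
$k\ge3$ tend to zero. As $h_\delta=2\pi\hh$, the variance tends to
\[
2\iint f(x)f(y)G_\Omega(x,y)\,dx\,dy=\Var\big(\tfrac1\chi(h,f)\big).
\]
So $(h_\delta-\E[h_\delta],f)$ converges to $\frac1\chi(h,f)$ in law and in all
moments. By linearity in $f$, the convergence in law holds jointly for any
countable family of test functions.

Choose this family so that every test function is a uniform limit of members of
it with supports in a common compact set. By Skorokhod's theorem, we can couple
the fields so that the convergence is almost sure for each member. It then
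holds in every $L^k$, since all moments are bounded. Finally,
Proposition~\ref{P:diag} and Lemma~\ref{L:dd} give
$\|(h_\delta-\E[h_\delta],f)\|_{L^k}\le C\sup|f|$ for $f$ supported in a fixed
compact set, and the same bound holds for $h$. The convergence in $L^k$
therefore extends to all $f\in C_c^\infty(\Omega)$. \qed

\end{document}
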